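\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\real}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Harm}{\operatorname{Harm}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\ip}{I^{\bar{p}}}
\newcommand{\oip}{\Omega I_{\bar{p}}}
\newcommand{\redh}{\widetilde{H}}
\newcommand{\si}{S^\infty}

\begin{document}

\title[A Short Proof of Duality for Intersection Space Cohomology]
{A Fiberwise Hodge Homotopy and a Short Proof of Poincar\'e Duality
for Intersection Space Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Banagl described the intersection space cohomology $HI$ of a depth $1$
pseudomanifold with flat, isometrically structured link bundles by a complex of
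differential forms, and proved that integration is a perfect pairing across
complementary perversities. We give a short proof of this theorem under the
original hypotheses. The Hodge homotopy of the link, applied in every fiber,
preserves the cotruncated forms and splits them off the de Rham complex of the
link bundle, up to homotopy. A count of degrees then reduces the theorem to
Poincar\'e duality for manifolds. The same splitting gives a short proof of
Banagl's de Rham theorem for isolated singularities.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given a perversity $\bar{p}$ and a suitable stratified pseudomanifold $X$,
Banagl \cite{ban-book} constructs an \emph{intersection space} $\ip X$ by
removing a neighborhood of the singular set $\Sigma$ and coning off the
low-degree homology of the links. In \cite{ban-dr}, he introduces a counterpart
made of differential forms, a subcomplex
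$\oip^\bullet (X-\Sigma)\subset \Omega^\bullet (X-\Sigma)$ with cohomology
$HI^\bullet_{\bar{p}}(X)$. We recall it in Definition \ref{def.hi}.

Our hypotheses are those of \cite{ban-dr}. The space $X^n$ is a compact, oriented
pseudomanifold of depth $1$ with Mather control data. Over each component of
$\Sigma$, the link bundle is flat and its transition functions are isometries
of a Riemannian metric on the link. Nothing is assumed about the fundamental
groups of the links or the orientability of $\Sigma$. We give short proofs of
the two main results of that paper, its Theorems 8.2 and 9.13. (Numbers refer to
the arXiv version.) \\

\noindent \textbf{Theorem \ref{thm.pd}.}
\textit{(Generalized Poincar\'e Duality.) For complementary perversities
$\bar{p}$ and $\bar{q}$, the formula
$([\omega],[\eta])\mapsto \int_{X-\Sigma}\omega\wedge\eta$ defines a
nondegenerate pairing of finite-dimensional vector spaces
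\[ HI^r_{\bar{p}}(X)\times HI^{n-r}_{\bar{q}}(X)\longrightarrow \real. \]}

\noindent \textbf{Theorem \ref{thm.dr}.}
\textit{(De Rham Theorem.) If the singularities of $X$ are isolated and the
links are simply connected, then integration over smooth singular chains gives
an isomorphism
\[ HI^\bullet_{\bar{p}}(X)\cong \redh^\bullet (\ip X;\real). \]}

Most of the work in the original proof of duality takes place on the link bundle
and proceeds from the local to the global. A \v{C}ech--de Rham double complex
shows that the multiplicatively structured forms compute the cohomology of the
bundle. Poincar\'e lemmas for truncated, cotruncated and compactly supported
forms, followed by a Mayer--Vietoris induction, show that truncation and
cotruncation are dual. A second induction identifies the truncation with the
quotient by the cotruncation \cite[Sections 3, 5, 6]{ban-dr}.

Later work has extended the theorem or changed the model. Essig \cite{essig}
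carries the method over to certain spaces with three strata. Banagl and
Hunsicker \cite{bh} describe $HI$ by harmonic forms when the link bundle is a
product. Wrazidlo \cite{wraz} obtains a rational pairing for one isolated
singularity, and Schl\"oder and Essig \cite{se} construct a multiplicative de
Rham isomorphism. The duality theorems of \cite{bc}, \cite{geske} and \cite{ab}
concern spatial, chain-level and sheaf models rather than the integration
pairing on $\oip^\bullet$. We know of no earlier proof of Theorem \ref{thm.pd}
in full generality that avoids the local-to-global steps.

Here all of these steps are replaced by one identity. Let $P$ be the harmonic
projection of the link and $h=d^\ast G$, where $G$ is Green's operator. Applied
fiberwise, they give operators on the forms of the link bundle with
\[ d\widetilde{h}+\widetilde{h}d=\id-\widetilde{P}. \]
Cotruncation is defined by the condition $d^\ast\gamma=0$ in its lowest degree,
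and this makes it invariant under $\widetilde{h}$. Hence the de Rham complex of
the bundle is homotopy equivalent to $A\oplus C$, where $A$ consists of the
cotruncated forms and $C$ of the fiberwise harmonic forms of low vertical degree
(Proposition \ref{prop.split}). The complementary perversity gives
$A'\oplus C'$. Products of $A$ with $A'$ have too large a vertical degree to
contribute to an integral, and products of $C$ with $C'$ have too small a one.
So ordinary Poincar\'e duality must pair $C$ with $A'$. We need no \v{C}ech
complex, no new Poincar\'e lemma and no induction over a cover. Apart from
elementary homological algebra, the proofs use the classical theorems of Stokes,
Hodge, de Rham and Poincar\'e for manifolds, and the open mapping theorem.

Several ingredients are borrowed. The definitions, the vanishing of the pairing
of $A$ with $A'$, the final five-lemma comparisons, and the use of representative
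cycles in Section \ref{sec.dr} come from \cite{ban-dr}. Projection onto
fiber-harmonic forms is a standard tool in the study of adiabatic limits
\cite{mm}, \cite{dai}, and fiberwise Green operators serve as homotopies for
the vertical de Rham complex in \cite[Section A.1.3]{marcut}, for example.
Closest to our argument is M\"uller \cite{mueller}, who uses that the
fiber-harmonic projection commutes with $d$ on certain flat Riemannian
submersions. The decomposition of the cohomology of a flat isometric bundle by
vertical degree is known from \cite{mueller} and \cite{ban-flat}; we do not
assume it. What we add is the observation that the homotopy preserves Banagl's
complex, and the resulting proof of duality. \\

\textbf{General Notation.} Coefficients are real. The linear dual of $V$ is
$V^\dagger$, taken degreewise for complexes. We write $S_\bullet$ for singular
chains and $\si_\bullet$ for smooth singular chains. The cohomology of a
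manifold is its de Rham cohomology.

\section{Forms with Prescribed Boundary Values}

Let $M$ be the complement in $X$ of an open tube around $\Sigma$. It is a
compact, oriented $n$-manifold whose boundary $Y$ is the total space of the link
bundle. Let $J:Y\hookrightarrow M$ be the inclusion. As in \cite{ban-dr}, the
interior $N$ of $M$ is identified with $X-\Sigma$. Fix a collar
$(-2,1]\times Y\subset M$ with $Y=\{1\}\times Y$, let $\pi$ be its projection
to $Y$, and put $E=(-1,1)\times Y$. For a subcomplex
$A\subset\Omega^\bullet(Y)$, set
\begin{align*}
\Omega^\bullet(M;A) &= \{\omega\in\Omega^\bullet(M) ~|~ J^\ast\omega\in A\},\\
\Omega^\bullet_E(N;A) &= \{\omega\in\Omega^\bullet(N) ~|~
   \omega|_E=\pi^\ast a \text{ for some } a\in A\}.
\end{align*}
The cohomology of the first complex is written $H^\bullet(M;A)$. A form in the
second extends uniquely to a smooth form on $M$, so the second is a subcomplex
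of the first.

We shall use the following remark both for the collar and for the link bundle.
\begin{itemize}
\item[$(\ast)$] Let $D'\subset D$ be a subcomplex and $\kappa$ an operator of
degree $-1$ on $D$. If $\kappa(D')\subset D'$ and the chain map
$R=\id-d\kappa-\kappa d$ takes values in $D'$, then the inclusion is a homotopy
equivalence.
\end{itemize}
Indeed, $R$ is a homotopy inverse, and $\kappa$ provides both homotopies.

\begin{lemma}\label{lem.collar}
The inclusions $\Omega^\bullet_E(N;A)\subset\Omega^\bullet(M;A)$ and
$\Omega^\bullet_c(N)\subset\Omega^\bullet(M;0)$ are homotopy equivalences.
\end{lemma}
\begin{proof}
Choose a smooth function $\lambda:(-2,1]\to(-2,1]$ with $\lambda(t)=t$ for
$t\leq-\frac32$ and $\lambda(t)=1$ for $t\geq-1$. For $0\leq u\leq1$, define
$\rho_u:M\to M$ by
\[ \rho_u(t,y)=((1-u)\lambda(t)+ut,\,y) \]
on the collar and by the identity elsewhere. The usual homotopy operator
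$\kappa\omega=\int_0^1\iota_{\partial/\partial u}\,\rho^\ast\omega\,du$
satisfies $\id-d\kappa-\kappa d=\rho_0^\ast$. The homotopy fixes $Y$ pointwise,
so $J^\ast\kappa=0$ and $\kappa$ acts on $\Omega^\bullet(M;A)$. On $E$ we have
$\rho_0^\ast\omega=\pi^\ast J^\ast\omega$. Thus, for both inclusions,
$\rho_0^\ast$ takes values in the smaller complex.

For $-1\leq t_0<1$, the homotopy maps $(t_0,1]\times Y$ into itself without
changing the $Y$-coordinate. So if $\omega=\pi^\ast a$ on this set, then
$\kappa\omega=0$ on it. Taking $t_0=-1$, we see that $\kappa$ preserves
$\Omega^\bullet_E(N;A)$. Taking $a=0$ and $t_0$ near $1$, we see that it
preserves $\Omega^\bullet_c(N)$. Now apply $(\ast)$.
\end{proof}

Classical Poincar\'e duality \cite[\S5]{bt} states that for an oriented
$l$-manifold $V$ without boundary, integration of wedge products gives an
isomorphism $H^r(V)\cong H^{l-r}_c(V)^\dagger$. Take $V=N$. Since $N\subset M$
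is a smooth homotopy equivalence, the lemma turns this into the isomorphism
\begin{equation}\label{equ.lefschetz}
H^r(M)\stackrel{\cong}{\longrightarrow}H^{n-r}(M;0)^\dagger,\qquad
[\omega]\mapsto\int_M\omega\wedge-.
\end{equation}

\section{Fiberwise Cotruncation and the Hodge Homotopy}

In this section we work over one component $B$ of $\Sigma$ and write
$p:Y\to B$ for its link bundle. If there are several components, one takes the
direct sum of the resulting complexes; the link, its dimension and the cutoff
values below may depend on the component.

The link $F$ is a closed Riemannian manifold of dimension $m=n-1-\dim B$. It is
orientable because $Y$ is. Fix a finite good cover of $B$ by coordinate patches
$U_\alpha$, with trivializations $\phi_\alpha:p^{-1}U_\alpha\to U_\alpha\times F$
whose transition maps are
\begin{equation}\label{equ.transition}
(x,z)\mapsto(x,g_{\beta\alpha}(z)),
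\end{equation}
where $g_{\beta\alpha}$ is an isometry of $F$ that does not depend on $x$. Let
$\pi_1,\pi_2$ be the projections of $U_\alpha\times F$. Forms on a product are
bigraded, and the maps (\ref{equ.transition}) preserve the bigrading. Hence
forms on $Y$ decompose according to their \emph{vertical degree}, the degree in
the direction of $F$.

\subsection{The Complex $\Omega I^\bullet_{\bar p}$}

Let $d^\ast$ be the formal adjoint of $d$ on $F$, let
$\Delta=dd^\ast+d^\ast d$, and let
$\Harm^\bullet(F)=\ker\Delta=\ker d\cap\ker d^\ast$. The \emph{cotruncation}
$\tau_{\geq k}\Omega^\bullet(F)$ is the subcomplex of $\Omega^\bullet(F)$ which
is zero in degrees less than $k$, is $\ker d^\ast$ in degree $k$, and contains
all forms of higher degree.

\begin{defn}\label{def.hi}
Let $A_k$ consist of the forms on $Y$ whose restriction to each
$p^{-1}U_\alpha$ is a finite sum
\begin{equation}\label{equ.structured}
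\phi_\alpha^\ast\sum_j\pi_1^\ast\eta_j\wedge\pi_2^\ast\gamma_j,\qquad
\eta_j\in\Omega^\bullet(U_\alpha),
\end{equation}
with $\gamma_j\in\tau_{\geq k}\Omega^\bullet(F)$. Let $C_k$ be defined in the
same way with $\gamma_j\in\Harm^{<k}(F)$. Both are subcomplexes of
$\Omega^\bullet(Y)$ by the Leibniz rule. With $K=m-\bar{p}(m+1)$, set
\[ \oip^\bullet(N)=\Omega^\bullet_E(N;A_K),\qquad
   HI^\bullet_{\bar{p}}(X)=H^\bullet(\oip^\bullet(N)). \]
\end{defn}

The complex $A_k$ is called
$\operatorname{ft}_{\geq k}\Omega^\bullet_{\mathcal{MS}}(B)$ in \cite{ban-dr},
and $\oip^\bullet(N)$ is exactly the complex defined there.

\subsection{The Splitting}

The Hodge theorem \cite[Theorem 6.8]{warner} states that $\Harm^\bullet(F)$ is
finite-dimensional and that
$\Omega^\bullet(F)=\Harm^\bullet(F)\oplus\Delta\Omega^\bullet(F)$ is an
orthogonal decomposition. Let $P$ be the projection onto the first summand.
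Then $\Delta+P$ is a continuous linear bijection of the Fr\'echet space
$\Omega^\bullet(F)$. By the open mapping theorem its inverse is continuous. Put
\[ h=d^\ast(\Delta+P)^{-1}. \]
Since $\Delta+P$ commutes with $d$ and $d^\ast$, and $P(\Delta+P)=P$, we have
\begin{equation}\label{equ.hodge}
dh+hd=\id-P,\qquad h(\ker d^\ast)=0,\qquad d^\ast h=0.
\end{equation}
The second equation shows that $h$ kills the harmonic forms and the degree $k$
part of $\tau_{\geq k}\Omega^\bullet(F)$. The third shows that $h$ maps
$\Omega^{k+1}(F)$ into that part. Therefore
\begin{equation}\label{equ.invariant}
h(\Harm^\bullet(F))=0,\qquad
h(\tau_{\geq k}\Omega^\bullet(F))\subset\tau_{\geq k}\Omega^\bullet(F).
\end{equation}
Pullback by an isometry, orientation preserving or not, commutes with $d$ and
preserves the $L^2$ inner product. So it commutes with $d^\ast$, $P$ and $h$.

\begin{lemma}\label{lem.fiberwise}
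Applying $h$ and $P$ in each fiber defines operators $\widetilde{h}$ and
$\widetilde{P}$ on $\Omega^\bullet(Y)$ such that
$d\widetilde{h}+\widetilde{h}d=\id-\widetilde{P}$.
\end{lemma}
\begin{proof}
Write $d_F$ for the differential of $F$. Let $T$ be one of $h,P,d_F$, and let
$e\in\{-1,0,1\}$ be its degree. In coordinates $x$ on $U_\alpha$, the smooth
forms on $U_\alpha\times F$ are precisely the sums
$\omega=\sum_I dx_I\wedge\omega_I(x)$ over increasing multi-indices, with
uniquely determined smooth maps $\omega_I:U_\alpha\to\Omega^\bullet(F)$. Set
\begin{equation}\label{equ.tilde}
\widetilde{T}\omega=\sum_I(-1)^{e|I|}\,dx_I\wedge T(\omega_I(x)).
\end{equation}
As $T$ is linear and continuous, $T\omega_I$ is smooth and
$\partial_iT\omega_I=T\partial_i\omega_I$, where
$\partial_i=\partial/\partial x_i$. A change of coordinates replaces $\omega_I$
by a linear combination of the $\omega_{I'}$ with $|I'|=|I|$, with coefficients
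depending only on $x$. A change of trivialization replaces $\omega_I$ by its
pullback under a fixed isometry. Both operations commute with $T$, so
$\widetilde{T}$ is globally defined.

Locally, $d=d'+\widetilde{d_F}$, where
$d'\omega=\sum_{i,I}dx_i\wedge dx_I\wedge\partial_i\omega_I$. Since $d'$ raises
$|I|$ by one, the sign in (\ref{equ.tilde}) gives
$d'\widetilde{h}+\widetilde{h}d'=0$. In the products of $\widetilde{d_F}$ with
$\widetilde{h}$ the two signs cancel, so (\ref{equ.hodge}) gives
$\widetilde{d_F}\widetilde{h}+\widetilde{h}\widetilde{d_F}=\id-\widetilde{P}$.
Add these two equations.
\end{proof}

\begin{prop}\label{prop.split} (Splitting.)
For every $k$, the inclusion $A_k\oplus C_k\subset\Omega^\bullet(Y)$ is a
homotopy equivalence. In particular, $C_k\to\Omega^\bullet(Y)/A_k$ is a
quasi-isomorphism.
\end{prop}
\begin{proof}
The sum is direct, since $A_k$ lies in vertical degrees at least $k$ and $C_k$
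in vertical degrees less than $k$. By (\ref{equ.tilde}),
\[ \widetilde{h}(\pi_1^\ast\eta\wedge\pi_2^\ast\gamma)
   =(-1)^{\deg\eta}\,\pi_1^\ast\eta\wedge\pi_2^\ast h\gamma, \]
so $\widetilde{h}$ preserves $A_k\oplus C_k$ by (\ref{equ.invariant}).

Let $\omega$ be any form on $Y$, and let $\{\gamma_j\}$ be an orthonormal basis
of $\Harm^\bullet(F)$ consisting of homogeneous forms. The finite expansion
$P\omega_I(x)=\sum_j(\omega_I(x),\gamma_j)_{L^2}\,\gamma_j$ shows that
$\widetilde{P}\omega$ has the shape (\ref{equ.structured}) over each $U_\alpha$,
with these $\gamma_j$. Its part of vertical degree less than $k$ lies in $C_k$.
The remaining part lies in $A_k$, because harmonic forms are coclosed. Thus
$\widetilde{P}$ takes values in $A_k\oplus C_k$, and the first statement follows
from Lemma \ref{lem.fiberwise} and $(\ast)$. The map
$C_k\to\Omega^\bullet(Y)/A_k$ is injective, and its cokernel
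$\Omega^\bullet(Y)/(A_k\oplus C_k)$ is acyclic by the first statement.
\end{proof}

\subsection{Duality on the Link Bundle}

Let $\bar{q}$ be complementary to $\bar{p}$ and put $K^\ast=m-\bar{q}(m+1)$.
Since $\bar{p}(m+1)+\bar{q}(m+1)=m-1$, we have $K+K^\ast=m+1$. From now on,
\[ A=A_K,\quad C=C_K,\quad A'=A_{K^\ast},\quad C'=C_{K^\ast},\quad
   Q=\Omega^\bullet(Y)/A. \]
A nonzero form of top degree on $Y$ has vertical degree exactly $m$. A product
of forms in $A$ and $A'$ has vertical degree at least $K+K^\ast=m+1$. A product
of forms in $C$ and $C'$ has vertical degree at most $K+K^\ast-2=m-1$. Hence
\begin{equation}\label{equ.vanish}
\int_Y a\wedge a'=0=\int_Y c\wedge c'\qquad
(a\in A,\ a'\in A',\ c\in C,\ c'\in C').
\end{equation}
In particular, integration over $Y$ pairs $Q$ with $A'$. By Stokes' theorem,
this pairing passes to cohomology.

\begin{cor}\label{cor.boundary}
Integration over $Y$ induces an isomorphism
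$H^r(Q)\cong H^{n-1-r}(A')^\dagger$.
\end{cor}
\begin{proof}
By Proposition \ref{prop.split} for $k=K$ and $k=K^\ast$, Poincar\'e duality for
the closed, oriented manifold $Y$ is an isomorphism
\[ H^r(C)\oplus H^r(A)\stackrel{\cong}{\longrightarrow}
   H^{n-1-r}(A')^\dagger\oplus H^{n-1-r}(C')^\dagger. \]
Its off-diagonal components vanish by (\ref{equ.vanish}). So the component
$H^r(C)\to H^{n-1-r}(A')^\dagger$ is an isomorphism. It is the composite of the
isomorphism $H^r(C)\to H^r(Q)$ with the map in question.
\end{proof}

\section{Poincar\'e Duality for $HI^\bullet_{\bar p}$}

\begin{thm}\label{thm.pd} (Generalized Poincar\'e Duality.)
For complementary perversities $\bar{p}$ and $\bar{q}$, the formula
$([\omega],[\eta])\mapsto\int_N\omega\wedge\eta$ defines a nondegenerate pairing
of finite-dimensional vector spaces
\[ HI^r_{\bar{p}}(X)\times HI^{n-r}_{\bar{q}}(X)\longrightarrow\real. \]
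\end{thm}
\begin{proof}
Put $s=n-r$. By Lemma \ref{lem.collar}, it suffices to prove the statement for
the pairing of $H^r(M;A)$ with $H^s(M;A')$ given by $\int_M$. For forms
$\mu,\eta$ on $M$ whose degrees add up to $n-1$, Stokes' theorem reads
\begin{equation}\label{equ.stokes}
\int_Y J^\ast\mu\wedge J^\ast\eta
 =\int_M d\mu\wedge\eta+(-1)^{\deg\mu}\int_M\mu\wedge d\eta.
\end{equation}
If $J^\ast\mu\in A$ and $J^\ast\eta\in A'$, the left side vanishes by
(\ref{equ.vanish}). So the pairing is well defined on cohomology.

Every form on $Y$ extends to $M$, by means of the collar and a cutoff function.
Thus $J^\ast$ gives exact sequences
\begin{gather}
0\to\Omega^\bullet(M;A)\to\Omega^\bullet(M)\to Q\to0,\label{equ.ses}\\
0\to\Omega^\bullet(M;0)\to\Omega^\bullet(M;A')\to A'\to0.\notag
\end{gather}
In both, the connecting homomorphism extends a representing form to $M$ and
applies $d$. Integration over $M$ and over $Y$ maps the long exact sequence of
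the first to the dual of that of the second:
\[ \xymatrix@C=9pt{
H^{r-1}(M)\ar[r]\ar[d] & H^{r-1}(Q)\ar[r]\ar[d] & H^r(M;A)\ar[r]\ar[d] &
 H^r(M)\ar[r]\ar[d] & H^r(Q)\ar[d]\\
H^{s+1}(M;0)^\dagger\ar[r] & H^s(A')^\dagger\ar[r] & H^s(M;A')^\dagger\ar[r] &
 H^s(M;0)^\dagger\ar[r] & H^{s-1}(A')^\dagger.
} \]
The first and fourth squares commute up to sign by (\ref{equ.stokes}), with
$\mu$ closed and $\eta$ an extension of a cocycle of $A'$. The second commutes
by (\ref{equ.stokes}), with $\eta\in\Omega^s(M;A')$ closed and $J^\ast\mu$
representing a cocycle of $Q$. The third commutes because its horizontal maps
are induced by inclusions.

The four outer vertical maps are isomorphisms by (\ref{equ.lefschetz}) and
Corollary \ref{cor.boundary}. By the five lemma, so is the middle one. Finally,
$H^\bullet(Q)\cong H^\bullet(C)$ is a summand of $H^\bullet(Y)$, so the top row
shows that $H^r(M;A)$ is finite-dimensional.
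\end{proof}

\section{The de Rham Theorem for Isolated Singularities}\label{sec.dr}

Suppose that $\Sigma$ is finite. Then $Y$ is the disjoint union of the links, and
\[ K=n-1-\bar{p}(n),\qquad A=\tau_{\geq K}\Omega^\bullet(Y),\qquad
   C=\Harm^{<K}(Y). \]
A \emph{spatial homology truncation} of $Y$ is a map $f:Y_{<K}\to Y$ from a
CW-complex such that $H_r(Y_{<K})=0$ for $r\geq K$ and $f_\ast$ is an
isomorphism on $H_r$ for $r<K$. By definition, $\ip X$ is the mapping cone of
$g=Jf:Y_{<K}\to M$ for such a map $f$. Simple connectivity of the links serves
only to construct $f$ \cite{ban-book}. The argument below applies to any $f$
with these properties.

We use the classical de Rham theorem in the following form
\cite[Theorems 18.7, 18.14]{lee}: for a smooth manifold $V$, the inclusion
$\si_\bullet(V)\subset S_\bullet(V)$ and the integration map
$\Omega^\bullet(V)\to\si_\bullet(V)^\dagger$ are quasi-isomorphisms. This holds
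for $V=M$ as well, since $N\subset M$ is a smooth homotopy equivalence.

Choose cycles $z_i$ representing a homogeneous basis of $H_\bullet(Y_{<K})$, and
smooth cycles $w_i$ in $Y$ homologous to the $f_\ast z_i$. The classes of the
$w_i$ form a basis of $H_{<K}(Y)$. Let $Z\subset S_\bullet(Y_{<K})$ and
$W\subset\si_\bullet(Y)\subset\si_\bullet(M)$ be the subcomplexes spanned by the
$z_i$ and the $w_i$. The inclusion of $Z$ is a quasi-isomorphism. The chain map
$w:Z\to S_\bullet(M)$, $z_i\mapsto w_i$, is injective with image $W$, and it is
chain homotopic to $g_\ast|_Z$. Passing to algebraic mapping cones, we obtain
\begin{equation}\label{equ.cone}
\begin{split}
\redh_\bullet(\ip X)&\cong H_\bullet(\cone g_\ast)
 \cong H_\bullet(\cone g_\ast|_Z)\cong H_\bullet(\cone w)\\
 &\cong H_\bullet(S_\bullet(M)/W)\cong H_\bullet(\si_\bullet(M)/W).
\end{split}
\end{equation}

\begin{thm}\label{thm.dr} (De Rham Theorem.)
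Integration over smooth singular chains induces an isomorphism
\[ HI^\bullet_{\bar{p}}(X)\stackrel{\cong}{\longrightarrow}
   H_\bullet(\si_\bullet(M)/W)^\dagger\cong\redh^\bullet(\ip X;\real). \]
\end{thm}
\begin{proof}
The complex $W$ lies in degrees less than $K$, where $A$ is zero. So forms in
$A$ vanish on $W$, and integration maps the sequence (\ref{equ.ses}) to a short
exact sequence of cochain complexes:
\[ \xymatrix@C=16pt{
0\ar[r] & \Omega^\bullet(M;A)\ar[r]\ar[d] & \Omega^\bullet(M)\ar[r]\ar[d] &
 Q\ar[r]\ar[d] & 0\\
0\ar[r] & (\si_\bullet(M)/W)^\dagger\ar[r] & \si_\bullet(M)^\dagger\ar[r] &
 W^\dagger\ar[r] & 0.
} \]
The middle vertical map is a quasi-isomorphism by the de Rham theorem for $M$.
The composite $C\to Q\to W^\dagger$ integrates harmonic forms of degree less
than $K$ over a basis of $H_{<K}(Y)$. It is an isomorphism by the Hodge and
de Rham theorems for $Y$. By Proposition \ref{prop.split}, the right vertical
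map is therefore a quasi-isomorphism, and by the five lemma so is the left one.
Lemma \ref{lem.collar} and (\ref{equ.cone}) complete the proof.
\end{proof}

To have all simplices lie in the open manifold $N$, as in \cite{ban-dr}, apply
the theorem to the diffeomorphic copy $M-((0,1]\times Y)\subset N$ of $M$.
Restriction to this copy identifies the two complexes $\oip^\bullet$, because
their forms are constant along the end. If the $w_i$ are chosen to be the
smoothings of the $f_\ast z_i$, then $\cone(w:Z\to\si_\bullet(M))$ is Banagl's
partially smooth complex, and our isomorphism becomes his map $\Psi_{\bar{p}}$.

\end{document}
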